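\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}

\title{A short proof of the consistency of maximum likelihood estimators in the block maxima method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dombry proved that the generalized extreme value (GEV) likelihood of a sample of block maxima has a strongly consistent local maximizer, provided that the observations lie in a domain of attraction with index larger than $-1$ and that the block length grows faster than the logarithm of the number of blocks. We give a short proof of this theorem under the same assumptions. The block maxima are written as functions of unit Fr\'echet variables, and the log-likelihood at the true parameter is bounded from below by one explicit function of these variables, which depends neither on the block length nor on the underlying distribution, except through its index. Consistency then follows from a single application of Fatou's lemma.
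\end{abstract}

\section{Introduction and results}

A common way to estimate the extreme value index is to split the data into blocks and to fit a generalized extreme value (GEV) distribution to the block maxima by maximum likelihood. For samples that are exactly GEV distributed, this estimator has been studied by Prescott and Walden \cite{PW80}, Smith \cite{S85} and B\"ucher and Segers \cite{BS17}. Block maxima, however, are GEV distributed only in the limit. Dombry \cite{D15} showed that the method remains consistent under the first order extreme value condition alone. The aim of this note is to give a simpler proof of his theorem.

Several related results have appeared since. Dombry and Ferreira \cite{DF19} obtain asymptotic normality, at the price of a second order condition and of an index larger than $-1/2$. B\"ucher and Segers \cite{BS18} allow serial dependence, within the two parameter Fr\'echet family. B\"ucher, Segers and Staud \cite{BSS25} extend Wald's method \cite{W49} to general triangular arrays; they take a stochastic domination of the log-likelihood as a hypothesis, and their application to block maxima concerns heavy tails. Vidagbandji {\it et al.} \cite{VBBA26} adapt the argument of \cite{D15} to a weighted likelihood and obtain convergence in probability. To our knowledge, the original proof is so far the only one that gives the theorem in full.

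Let us fix the notation. The extreme value distribution $G_\gamma$ has distribution function
\[
F_\gamma(x)=\exp\big(-e^{-h_\gamma(x)}\big),\qquad h_\gamma(x)=\frac{\log(1+\gamma x)}{\gamma},\qquad 1+\gamma x>0,
\]
extended by $0$ or $1$ to the rest of the line. Its quantile of order $e^{-1/z}$ is
\[
q_\gamma(z)=\frac{z^\gamma-1}{\gamma},\qquad z>0.
\]
For $\gamma=0$, read $h_0(x)=x$ and $q_0(z)=\log z$. A distribution function $F$ is in the domain of attraction $D(G_\gamma)$ if, for some constants $a_m>0$ and $b_m$,
\begin{equation}\label{eq:DA}
\lim_{m\to+\infty}F^m(a_mx+b_m)=F_\gamma(x),\qquad x\in\bbR.
\end{equation}
By the convergence of types theorem, any other admissible constants $a_m'$, $b_m'$ satisfy
\begin{equation}\label{eq:types}
a_m'/a_m\to1\quad\mbox{and}\quad (b_m'-b_m)/a_m\to0.
\end{equation}
Like \cite{D15}, we start from the classical quantile form of \eqref{eq:DA}, see de Haan and Ferreira \cite[Theorem 1.1.6 and Lemma 1.2.9]{dHF06}. We write $F^\leftarrow$ for the left continuous inverse of $F$.

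\begin{theorem}[classical]\label{theo:DA}
Let $F\in D(G_\gamma)$ and $U(t)=F^\leftarrow(1-1/t)$, $t>1$. There is a positive function $a_U$ such that
\[
\lim_{t\to+\infty}\frac{U(tz)-U(t)}{a_U(t)}=q_\gamma(z),\qquad z>0.
\]
For large $t$, one may take $a_U(t)=\gamma U(t)$ if $\gamma>0$, and $a_U(t)=\gamma(U(t)-U(\infty))$ if $\gamma<0$, in which case $U(\infty)$ is finite.
\end{theorem}

The GEV distribution with parameter $\theta=(\gamma,\mu,\sigma)\in\bbR\times\bbR\times(0,+\infty)$ has distribution function $F_\gamma(y)$, where $y=(x-\mu)/\sigma$. Its log-density is
\begin{equation}\label{eq:ell}
\ell_\theta(x)=-(1+\gamma)h_\gamma(y)-e^{-h_\gamma(y)}-\log\sigma
\end{equation}
if $1+\gamma y>0$, and $-\infty$ otherwise.

Now let $(X_i)_{i\geq1}$ be independent and identically distributed (i.i.d.) with distribution function $F\in D(G_{\gamma_0})$. We observe $n$ blocks of length $m=m(n)$. The block maxima and their log-likelihood are
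\[
M_{k,m}=\max_{(k-1)m<i\leq km}X_i\qquad\mbox{and}\qquad L_n(\theta)=\frac1n\sum_{k=1}^n\ell_\theta(M_{k,m}).
\]
Following \cite{D15}, we call maximum likelihood estimator (MLE) any point at which $L_n$ has a local maximum. We require this maximum to be finite, so that a MLE is a solution of the likelihood equations.

\begin{theorem}[Dombry \cite{D15}]\label{theo:main}
Let $F\in D(G_{\gamma_0})$ with $\gamma_0>-1$, let $a_m$ and $b_m$ be as in \eqref{eq:DA}, and suppose that
\begin{equation}\label{eq:growth}
\lim_{n\to+\infty}\frac{m(n)}{\log n}=+\infty.
\end{equation}
There are estimators $(\widehat\gamma_n,\widehat\mu_n,\widehat\sigma_n)$ and a random integer $N$ such that, almost surely, $(\widehat\gamma_n,\widehat\mu_n,\widehat\sigma_n)$ is a MLE for every $n\geq N$ and
\begin{equation}\label{eq:cons}
\widehat\gamma_n\to\gamma_0,\qquad \frac{\widehat\mu_n-b_m}{a_m}\to0,\qquad \frac{\widehat\sigma_n}{a_m}\to1\qquad\mbox{as } n\to+\infty.
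\end{equation}
\end{theorem}

The main difficulty in \cite{D15} is a strong law of large numbers for the log-likelihood at the true parameter. The summands may equal $-\infty$, and their distribution changes with $n$. The strong law is obtained from a truncation, a moment inequality for sums of independent variables, and integral estimates based on Potter-type bounds for each sign of $\gamma_0$. It is then combined with Wald's covering argument.

We bypass both this strong law and the covering. The law of large numbers is applied only to fixed functions of exact Fr\'echet variables, for which it is a fourth moment computation. The distribution $F$ enters through Theorem~\ref{theo:DA} and through one pointwise inequality, Lemma~\ref{lem:bound}, which is proved for all $\gamma_0>-1$ by summing the same geometric series.

\begin{remark}{\rm
The simplification lies in the way the tools are combined; the tools themselves are known. From \cite{D15} we keep the maximization over a compact set, the Kullback--Leibler divergence, and the idea of applying Fatou's lemma to empirical quantile functions. The representation of block maxima by Fr\'echet order statistics, and the role of \eqref{eq:growth} in controlling the smallest of them, are found in Ferreira and de Haan \cite{FdH15}; the likelihood is written as an integral of the quantile process in \cite{DF19}. Both papers work under a second order condition. That only the lower tail of the log-likelihood matters is noted in \cite{BSS25}. Arguing along convergent sequences of parameters is the point of view of epi-convergence, see Hess \cite{H96}, and Fatou's lemma with a varying lower bound is Pratt's device \cite{P60}. Finally, Lemma~\ref{lem:bound} rests on a crude form of the inequalities of Potter and Drees \cite[Appendix B]{dHF06}, which we prove by the usual dyadic argument.}
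\end{remark}

Section 2 contains three lemmas, on the GEV log-likelihood, the normalized block maxima and the empirical quantiles. Theorem~\ref{theo:main} is deduced from them in Section 3. The computation behind Lemma~\ref{lem:bound} is given in the Appendix. From now on, the assumptions of Theorem~\ref{theo:main} are in force.

\section{Preliminaries}

\subsection{The GEV log-likelihood}

Set $\Theta=(-1,+\infty)\times\bbR\times(0,+\infty)$ and $\theta_0=(\gamma_0,0,1)$.

\begin{lemma}\label{lem:GEV}
The map $(\theta,x)\mapsto\ell_\theta(x)$ is continuous from $\Theta\times\bbR$ to $[-\infty,+\infty)$. It is bounded from above on $K\times\bbR$ for every compact $K\subset\Theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:ell}, the GEV density is $\sigma^{-1}u(-\log u)^{1+\gamma}$, read as $0$ for $u=0$, where $u=F_\gamma((x-\mu)/\sigma)$ depends continuously on $(\theta,x)$. This expression is a continuous function of $(\theta,u)\in\Theta\times[0,1]$, and is therefore bounded on $K\times[0,1]$.
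\end{proof}

The GEV model is identifiable. Indeed, the quantiles $y_z=\mu+\sigma q_\gamma(z)$ for $z=1,2,4$ determine the parameter:
\begin{equation}\label{eq:ident}
2^\gamma=\frac{y_4-y_2}{y_2-y_1},\qquad \mu=y_1,\qquad \sigma=\frac{y_2-y_1}{q_\gamma(2)}.
\end{equation}

\subsection{Normalized block maxima}

Let $V(t)=F^\leftarrow(e^{-1/t})$ for $t>0$. Then $V(t)=U(\tau(t))$ with $\tau(t)=1/(1-e^{-1/t})$, and we put $a(t)=a_U(\tau(t))$. The convergence in Theorem~\ref{theo:DA} is locally uniform, since the functions are monotone and the limit is continuous. As $\tau(t)\sim t$ when $t\to+\infty$, it follows that
\begin{equation}\label{eq:v}
v_t(z):=\frac{V(tz)-V(t)}{a(t)}\longrightarrow q_{\gamma_0}(z)\quad\mbox{locally uniformly in } z>0.
\end{equation}
If $\gamma_0\neq0$, we use the explicit choice of $a_U$ in Theorem~\ref{theo:DA}, so that
\begin{equation}\label{eq:a}
a(s)-a(t)=\gamma_0\big(V(s)-V(t)\big)\quad\mbox{for all large $s$ and $t$}.
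\end{equation}

Let $Z$ denote a unit Fr\'echet variable, that is, $\bbP[Z\leq z]=e^{-1/z}$ for $z>0$. Since $e^{-1/Z}$ is uniform, $V(Z)$ has distribution function $F$, whether or not $F$ is continuous. Our estimators will be Borel functions of the $X_i$, so that only the law of the sequence $(X_i)$ matters. We may thus assume that $X_i=V(Y_i)$, where the $Y_i$ are i.i.d. unit Fr\'echet. As $V$ is non-decreasing,
\[
M_{k,m}=V(mZ_{k,m})\qquad\mbox{with}\qquad Z_{k,m}=\frac1m\max_{(k-1)m<i\leq km}Y_i,
\]
and for each $m$ the variables $(Z_{k,m})_{k\geq1}$ are again i.i.d. unit Fr\'echet.

By \eqref{eq:v}, the constants $a_m=a(m)$ and $b_m=V(m)$ satisfy \eqref{eq:DA}. By \eqref{eq:types}, it is enough to prove \eqref{eq:cons} for this choice, which we now adopt. The normalized block maxima are then $(M_{k,m}-b_m)/a_m=v_m(Z_{k,m})$, and their log-likelihood is
\begin{equation}\label{eq:scaling}
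\widetilde L_n(\theta):=\frac1n\sum_{k=1}^n\ell_\theta\big(v_m(Z_{k,m})\big)=L_n(\gamma,a_m\mu+b_m,a_m\sigma)+\log a_m.
\end{equation}

The next lemma, proved in the Appendix, bounds the terms of $\widetilde L_n(\theta_0)$ by means of the function
\[
g(z)=9(1+\gamma_0)z^{1/5}+\exp\big(9z^{-1/5}\big),\qquad z>0.
\]

\begin{lemma}\label{lem:bound}
There is $t_0>0$ such that $\ell_{\theta_0}(v_t(z))\geq-g(z)$ whenever $t\geq t_0$ and $tz\geq t_0$.
\end{lemma}

The only property of $g$ that we need is $\bbE[g(Z)^4]<+\infty$. It holds because $1/Z$ is standard exponential and
\[
\int_0^\infty\big(s^{-4/5}+\exp(36s^{1/5})\big)e^{-s}\,ds<+\infty.
\]

\subsection{Empirical quantiles}

For $u\in(0,1)$, let $\zeta_n(u)$ be the $\lceil nu\rceil$-th smallest of $Z_{1,m},\ldots,Z_{n,m}$, and let $\zeta(u)=-1/\log u$ be the unit Fr\'echet quantile function. Sample means are then integrals: $n^{-1}\sum_{k=1}^n\psi(Z_{k,m})=\int_0^1\psi(\zeta_n(u))\,du$.

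\begin{lemma}\label{lem:emp}
Almost surely, the following three properties hold:
\begin{enumerate}
\item[(i)] $\int_0^1g(\zeta_n(u))\,du\to\int_0^1g(\zeta(u))\,du<+\infty$;
\item[(ii)] $\zeta_n(u)\to\zeta(u)$ for all $u\in(0,1)$;
\item[(iii)] for large $n$, $m\zeta_n(u)\geq t_0$ for all $u\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Cantelli's proof of the strong law, which is insensitive to the dependence between different values of $n$. If $\bbE[\psi(Z)^4]<+\infty$, expanding the fourth power of a sum of $n$ centered i.i.d. variables gives
\[
\bbE\Big[\Big(\frac1n\sum_{k=1}^n\psi(Z_{k,m})-\bbE[\psi(Z)]\Big)^4\Big]\leq\frac{3}{n^2}\,\bbE\big[(\psi(Z)-\bbE[\psi(Z)])^4\big].
\]
This is summable in $n$, so $n^{-1}\sum_{k=1}^n\psi(Z_{k,m})\to\bbE[\psi(Z)]$ almost surely. Taking $\psi=g$ gives (i). Taking $\psi=1_{(0,z]}$ shows that the empirical distribution function converges to $e^{-1/z}$ at every rational $z>0$. Hence, if $z'<\zeta(u)<z''$ are positive rationals, then $z'<\zeta_n(u)\leq z''$ for large $n$, and this is (ii). Finally, by \eqref{eq:growth},
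\[
\bbP\Big[\min_{1\leq k\leq n}mZ_{k,m}<t_0\Big]\leq ne^{-m/t_0}\leq n^{-2}\quad\mbox{for large } n,
\]
and (iii) follows from the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

No further probabilistic estimate is needed. The theorem is a consequence of the following deterministic statement.

\begin{proposition}\label{prop:key}
Fix an outcome for which (i)--(iii) hold. Then $\widetilde L_n(\theta_0)$ is finite for large $n$. Moreover, if a sequence $(\theta_n)$ stays in a compact set $K\subset\Theta$ and satisfies $\widetilde L_n(\theta_n)\geq\widetilde L_n(\theta_0)$ for large $n$, then $\theta_n\to\theta_0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $Q_n=v_m\circ\zeta_n$, so that $\widetilde L_n(\theta)=\int_0^1\ell_\theta(Q_n)\,du$. By (ii) and \eqref{eq:v}, $Q_n$ converges pointwise to $Q=q_{\gamma_0}\circ\zeta$, the quantile function of $G_{\gamma_0}$. By (iii) and Lemma~\ref{lem:bound}, we have $\ell_{\theta_0}(Q_n)\geq-g(\zeta_n)$ on $(0,1)$ for large $n$. In particular $\widetilde L_n(\theta_0)$ is finite, and so is $\widetilde L_n(\theta_n)$.

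Let $C$ be an upper bound for $\ell$ on $K\times\bbR$ (Lemma~\ref{lem:GEV}). For large $n$, the step function $f_n=\ell_{\theta_0}(Q_n)-\ell_{\theta_n}(Q_n)$ is finite and satisfies
\[
f_n+C+g(\zeta_n)\geq0\qquad\mbox{and}\qquad\int_0^1f_n\,du\leq0.
\]
Consider a subsequence along which $\theta_n$ converges to some $\theta\in K$. Since $\ell_{\theta_0}(Q)$ is finite, Lemma~\ref{lem:GEV} shows that $f_n\to f=\ell_{\theta_0}(Q)-\ell_\theta(Q)$ pointwise in $(-\infty,+\infty]$ along this subsequence. Fatou's lemma and (i) give
\[
\int_0^1\big(f+C+g(\zeta)\big)\,du\leq\liminf\int_0^1\big(f_n+C+g(\zeta_n)\big)\,du\leq C+\int_0^1g(\zeta)\,du,
\]
that is, $\int_0^1f\,du\leq0$. But $\int_0^1f\,du=\int(\ell_{\theta_0}-\ell_\theta)\,dG_{\gamma_0}$ is a Kullback--Leibler divergence. By Jensen's inequality, it is positive unless $\theta$ and $\theta_0$ define the same distribution. Hence $\theta=\theta_0$ by \eqref{eq:ident}. Thus $\theta_0$ is the only limit point of $(\theta_n)$ in the compact set $K$.
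\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Fix a closed ball $K\subset\Theta$ with center $\theta_0$ and positive radius. By Lemma~\ref{lem:GEV}, $\exp\widetilde L_n$ is a continuous function of the parameter and the data. So $\widetilde L_n$ has a maximizer $\widetilde\theta_n=(\widetilde\gamma_n,\widetilde\mu_n,\widetilde\sigma_n)$ on $K$, which can be chosen as a Borel function of the data (this holds for any criterion that is continuous on a compact Euclidean parameter set and measurable in the data \cite[Lemma 2]{J69}). Define
\[
(\widehat\gamma_n,\widehat\mu_n,\widehat\sigma_n)=(\widetilde\gamma_n,\ a_m\widetilde\mu_n+b_m,\ a_m\widetilde\sigma_n).
\]
Since $\widetilde L_n(\widetilde\theta_n)\geq\widetilde L_n(\theta_0)$, Lemma~\ref{lem:emp} and Proposition~\ref{prop:key} show that $\widetilde\theta_n\to\theta_0$ almost surely, which is \eqref{eq:cons}. They also show that, almost surely, there is a smallest integer $N\geq1$ such that $\widetilde\theta_n$ is interior to $K$ and $\widetilde L_n(\widetilde\theta_n)$ is finite for all $n\geq N$. For these $n$, the function $\widetilde L_n$ has a finite local maximum at $\widetilde\theta_n$, and $(\widehat\gamma_n,\widehat\mu_n,\widehat\sigma_n)$ is a MLE by \eqref{eq:scaling}.
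\end{proof}

\begin{remark}{\rm
As in \cite{D15}, the MLE above is singled out with the help of the unknown $\gamma_0$, $a_m$ and $b_m$. This can be avoided by a preliminary estimator in the style of Pickands \cite{P75}. Define $(\bar\gamma_n,\bar\mu_n,\bar\sigma_n)$ by \eqref{eq:ident}, where $y_z=a_mQ_n(e^{-1/z})+b_m$ are now the empirical quantiles of the observed block maxima. Since $Q_n\to Q$, this estimator is almost surely well defined for large $n$ and satisfies \eqref{eq:cons}. Then maximize $L_n$ over the box
\[
|\gamma-\bar\gamma_n|\leq(1+\bar\gamma_n)/2,\qquad|\mu-\bar\mu_n|\leq\bar\sigma_n,\qquad\bar\sigma_n/2\leq\sigma\leq2\bar\sigma_n.
\]
After normalization, these boxes eventually contain a fixed neighborhood of $\theta_0$ and lie in a fixed compact subset of $\Theta$. By Proposition~\ref{prop:key}, the maximizers again satisfy the conclusion of Theorem~\ref{theo:main}.}
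\end{remark}

\appendix
\section*{Appendix: Proof of Lemma~\ref{lem:bound}}

We pass to the Gumbel scale by setting $w_t(z)=h_{\gamma_0}(v_t(z))$. If $\gamma_0\neq0$, Equation~\eqref{eq:a} gives $1+\gamma_0v_t(z)=a(tz)/a(t)>0$ for large $t$ and $tz$. So for every $\gamma_0$ there is $t_1$ such that, for $t\geq t_1$ and $tz\geq t_1$, $w_t(z)$ is well defined and has the form
\[
w_t(z)=\frac{\phi(tz)-\phi(t)}{c(t)},\qquad(\phi,c)=\left\{\begin{array}{ll}(\gamma_0^{-1}\log a,\ 1)&\mbox{if }\gamma_0\neq0,\\ (V,\ a)&\mbox{if }\gamma_0=0.\end{array}\right.
\]
The function $w_t$ is non-decreasing, $w_t(1)=0$, and $w_t(z)\to\log z$ as $t\to+\infty$ by \eqref{eq:v}. The increments $D(t)=\phi(2t)-\phi(t)$ therefore satisfy
\[
\frac{D(t)}{c(t)}=w_t(2)\to\log2\qquad\mbox{and}\qquad\frac{D(2t)}{D(t)}=\frac{w_t(4)}{w_t(2)}-1\to1.
\]
Let $r=2^{1/5}$. Increasing $t_1$ if necessary, we have $0<D(t)\leq c(t)$ and $r^{-1}\leq D(2t)/D(t)\leq r$ for all $t\geq t_1$. By iteration, for $t\geq t_1$ and every $i\in\mathbb{Z}$ with $2^it\geq t_1$,
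\begin{equation}\label{eq:incr}
w_t(2^{i+1})-w_t(2^i)=\frac{D(2^it)}{c(t)}\leq r^{|i|}.
\end{equation}

Put $t_0=2t_1$, let $t\geq t_0$ and $tz\geq t_0$, and set $j=\lceil|\log_2z|\rceil$. If $z\geq1$, then $z\leq2^j$, and we sum \eqref{eq:incr} over $0\leq i<j$. If $z<1$, then $z/2<2^{-j}\leq z$, so that $2^{-j}t\geq t_1$, and we sum \eqref{eq:incr} over $-j\leq i<0$. In both cases, the monotonicity of $w_t$ yields
\[
|w_t(z)|\leq\sum_{i=0}^jr^i\leq\frac{r^2}{r-1}\,r^{j-1}\leq9\max(z,1/z)^{1/5},
\]
because $r^2/(r-1)<9$ and $j-1<|\log_2z|$. Since $w_t(z)\geq0$ for $z\geq1$ and $w_t(z)\leq0$ for $z\leq1$, we obtain $-9z^{-1/5}\leq w_t(z)\leq9z^{1/5}$. As $1+\gamma_0>0$, Equation~\eqref{eq:ell} gives
\[
-\ell_{\theta_0}(v_t(z))=(1+\gamma_0)w_t(z)+e^{-w_t(z)}\leq g(z),
\]
which proves the lemma.\qed

\end{document}
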